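\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\proofstep}[1]{\smallskip\noindent\emph{#1:}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fan}{\Delta}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the heart fan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
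\keywords{Length category, heart, torsion pair, fan, compactness}
\subjclass[2020]{18G80, 18E40, 52A20}

\begin{document}

\begin{abstract}
Broomhead, Pauksztello, Ploog and Woolf showed that the dual cones of the
tilts of an abelian category form a fan. For a length category of finite
rank this fan is complete, and it is finite exactly when all tilts are
length, or equivalently finite in number. We give a short proof of their
theorem. The finiteness criterion comes from one lemma about the simple
objects of a tilt, combined once with crossing a single wall and once with
the compactness of the space of torsion classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Tilting at a torsion pair turns the heart $\HH$ of a bounded t-structure
into another heart $\KK$ with the same Grothendieck group. The linear forms
on this group which are non-negative on $\KK$ make up the \defn{heart cone}
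$C(\KK)$. Broomhead, Pauksztello, Ploog and Woolf discovered that these
cones assemble into the \defn{heart fan} of $\HH$, and that the fan detects
finiteness properties of the tilts. We reprove their main result
\cite[Theorem~A]{BPPW}. A heart $\KK$ is called \defn{intermediate} if
$\HH[1]\geq\KK\geq\HH$; these are exactly the tilts of $\HH$.

\begin{introtheorem}[Theorems~\ref{thm:fan} and \ref{thm:finite}]
\label{thm:main}
Suppose that $\HH$ is the heart of a bounded t-structure on a triangulated
category $\DD$, with $K_0(\HH)$ free of finite rank. Put
$V\coloneqq\Hom(K_0(\HH),\R)$.
\begin{enumerate}
\item The cone $C(\HH)\subseteq V$ is closed and strictly convex.
\item The cones of the intermediate hearts and their faces form a fan
      $\fan(\HH)$ in $V$.
\item This fan is determined by the abelian category $\HH$, without
      reference to $\DD$.
\item For $\HH$ of finite length, $\fan(\HH)$ is complete, and these three
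      conditions are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $\fan(\HH)$ has finitely many cones;
  \item all intermediate hearts are length;
  \item the set of intermediate hearts is finite.
  \end{enumerate}
\end{enumerate}
\end{introtheorem}

The substance lies in the equivalence of (i)--(iii), which we obtain from
two arguments. Both start from Lemma~\ref{lem:simples}, which compares the
torsion class of a length tilt with any other torsion class by testing on
simple objects.
\begin{description}
\item[Compactness] The torsion classes of $\HH$ form a closed subset of a
product of two-point spaces. By the lemma, a class whose tilt is length is
an isolated point. So if all tilts are length, there are finitely many.
\item[Crossing one wall] Given a torsion class $\TT'$, take a maximal
$\TT\subseteq\TT'$ whose tilt is length. If $\TT\neq\TT'$, the lemma picks
out a facet of the cone of this tilt. When there are finitely many cones,
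a full cone lies beyond that facet, and it contradicts maximality.
\end{description}

The Kronecker quiver illustrates the first argument. Its first $m$
indecomposable preinjective modules generate a torsion class whose tilt is
length. As $m\to\infty$ these classes converge to the class of all
preinjective modules. The limit is not an isolated point, so its tilt
cannot be length; indeed it is $\mathsf{coh}(\mathbb{P}^1)$, see
\cite[Example~4.6]{BPPW}.

\subsection*{Relation to other proofs}

The only complete proof of Theorem~\ref{thm:main} known to us is the
original one. Its treatment of (1)--(3) is already short and we retain it:
Lemma~\ref{lem:two pairs} is the direct argument given for
\cite[Theorem-Definition~3.7]{BPPW}. The torsion pair used for completeness
is due to Baumann, Kamnitzer and Tingley \cite[\S3.1]{BKT}. Finding it by
maximising over subobjects is the idea behind their Harder--Narasimhan
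polytopes; see also \cite{AI}. We prove both facts here.

The simplification is in the finiteness criterion
\cite[Theorem~5.3]{BPPW}, and it affects three steps. The numbers in
brackets refer to that paper.
\begin{itemize}[left=0em]
\item There, full cones are matched with length hearts by passing to the
Serre quotient by the objects of class zero and then showing that no such
objects occur (2.9, 5.1, 5.2). Here, one integral point inside the cone
bounds all lengths.
\item There, (i)$\Rightarrow$(ii) identifies the heart beyond a facet as a
simple tilt. This takes a classification, via semistable objects, of the
hearts whose cones contain a given vector (3.3). It also takes a criterion
for two dual faces to agree (3.11), which rests on Verdier quotients (3.5)
and on a Galois correspondence for cofans (1.20). We keep the idea of moving
through walls, which has precedents in \cite{Woolf} and \cite{DIJ}, but we
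never identify the next heart. We only bound its torsion class from both
sides, and the lemma giving the fan property already does this.
\item There, (ii)$\Rightarrow$(iii) describes the covering relations among
hearts as simple tilts, and controls chains by forming limits of torsion
pairs. Here, a compact discrete space is finite.
\end{itemize}

For modules over a finite-dimensional algebra, the equivalence of (ii) and
(iii) also follows from $\tau$-tilting theory \cite[Theorem~3.8]{DIJ} and
the correspondences of \cite{KY}. For length categories, the results
closest to (ii)$\Rightarrow$(iii) are those of Ringel \cite{Ringel} and
Sentieri \cite{Sentieri}. They deduce that there are finitely many torsion
pairs when all torsion and torsionfree classes are generated, respectively
cogenerated, by single objects (Ringel) or, in finite rank, by wide
subcategories (Sentieri). The compactness argument does without the theory
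of bricks on which they draw.

Lemma~\ref{lem:simples} is a form of the known principle that the simple
objects of a tilt govern the neighbouring torsion classes; see \cite{BCZ},
\cite{ALSV} and \cite{Shimpi}. The topology we use is the Lawson topology
\cite{Gierz} of the lattice of torsion classes, which is algebraic by
\cite{DIRRT}. None of this theory is needed below. Our only inputs are the
standard facts on hearts and tilting stated in
Appendix~\ref{app:homological}, the Jordan--H\"older theorem and Tychonoff's
theorem.

\subsection*{Notation and terminology}

As in \cite{BPPW}, categories are essentially small, and subcategories are
full and closed under isomorphisms. All t-structures are bounded. We fix a
heart $\HH$ in $\DD$. The letters $(\TT,\FF)$ denote a torsion pair in
$\HH$ and $\KK=\FF[1]*\TT$ its tilt, and likewise with primes. By
\ref{app:tilting}, every intermediate heart arises from exactly one torsion
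pair.

We also fix a homomorphism $\lambda\colon K_0(\HH)=K_0(\DD)\to\Lambda$ to a
free abelian group of finite rank. We put $V\coloneqq\Hom(\Lambda,\R)$ and
abbreviate $v(\lambda[d])$ to $v(d)$. Theorem~\ref{thm:main} concerns
$\lambda=\mathrm{id}$, but Section~\ref{sec:fan} allows any $\lambda$, as
does \cite[\S3]{BPPW}.

\section{Convex geometry: cones, faces and fans}
\label{sec:convex}

\noindent
A \defn{cone} is a non-empty subset $\sigma\subseteq V$ closed under
addition and multiplication by $\R_{\geq0}$. It is \defn{strictly convex}
if $\sigma\cap-\sigma=\{0\}$, and \defn{full} if it has non-empty interior.
A subcone $\tau\subseteq\sigma$ is a \defn{face} if $a,b\in\sigma$ and
$a+b\in\tau$ force $a,b\in\tau$. If $\sigma$ is cut out by linear
inequalities, then turning any set of them into equations gives a face. An
\defn{orthant} is a cone generated by a basis of $V$. It is full, and its
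faces are generated by the subsets of that basis.

A \defn{fan} is a set of cones which contains the faces of its members, and
in which any two members meet in a face of both. It is \defn{complete} if
its cones cover $V$.

If the members of a set of cones meet pairwise in common faces, then all
their faces form a fan. Indeed, a face of a face is a face. Moreover, let
$\tau,\tau'$ be faces of members $\sigma,\sigma'$, and let $a,b\in\tau$ with
$a+b\in\tau'$. Then $a,b$ lie in the face $\sigma\cap\sigma'$ of $\sigma$,
hence in the face $\tau'$ of $\sigma'$. So $\tau\cap\tau'$ is a face of
$\tau$, and by symmetry of $\tau'$.

\section{The fan of a bounded heart}
\label{sec:fan}

\noindent
Each object of $\KK=\FF[1]*\TT$ has class $[t]-[f]$ with $t\in\TT$ and
$f\in\FF$. Therefore
\begin{equation}
\label{eq:cone}
C(\KK)\coloneqq\{v\in V\mid v|_\KK\geq0\}
      =\{v\in V\mid v|_\TT\geq0,\ v|_\FF\leq0\}.
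\end{equation}
From now on, `heart cone' means the cone of an intermediate heart.

\begin{lemma}
\label{lem:two pairs}
Any two torsion pairs in $\HH$ satisfy:
\begin{enumerate}
\item $\TT'\subseteq\TT*(\TT'\cap\FF)$ and
      $\FF'\subseteq(\TT\cap\FF')*\FF$. In particular, $\TT'\cap\FF=0$
      implies $\TT'\subseteq\TT$.
\item $C(\KK)\cap C(\KK')$ consists of those $v\in C(\KK)$ which vanish on
      $\TT'\cap\FF$ and on $\TT\cap\FF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), decompose an object with respect to $(\TT,\FF)$, and use that
$\TT'$ is closed under quotients and $\FF'$ under subobjects. For (2), a
form in both cones is both $\geq0$ and $\leq0$ on the two intersections.
Conversely, if $v\in C(\KK)$ vanishes on them, then (1) gives
$v|_{\TT'}\geq0$ and $v|_{\FF'}\leq0$.
\end{proof}

\begin{thmdef}
\label{thm:fan}
Let $\fan(\HH)$, the \defn{heart fan}, be the set of all faces of heart
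cones.
\begin{enumerate}
\item Heart cones are closed. They are strictly convex if $\lambda$ is
      surjective.
\item $\fan(\HH)$ is a fan.
\item $\fan(\HH)$ depends only on $\HH$ and $\lambda$.
\item $\fan(\HH)$ is complete if $\HH$ is length.
\end{enumerate}
\end{thmdef}

\begin{proof}
(1) The cone $C(\KK)$ is an intersection of closed half-spaces. If
$\pm v\in C(\KK)$, then $v$ vanishes on the objects of $\KK$, whose classes
generate $K_0(\DD)$. So $v=0$ if $\lambda$ is surjective.

(2) By Lemma~\ref{lem:two pairs}(2), the intersection $C(\KK)\cap C(\KK')$
arises by turning some of the inequalities in \eqref{eq:cone} into
equations. So it is a face of $C(\KK)$, and by symmetry of $C(\KK')$. Now
apply Section~\ref{sec:convex}.

(3) The right-hand side of \eqref{eq:cone} involves only $\lambda$ and a
torsion pair in $\HH$, and every torsion pair occurs.

(4) Given $v\in V$, put
\begin{align*}
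\TT&\coloneqq\{h\in\HH\mid v(q)>0\text{ for all non-zero quotients }q
              \text{ of }h\},\\
\FF&\coloneqq\{h\in\HH\mid v(p)\leq0\text{ for all subobjects }p
              \text{ of }h\}.
\end{align*}
Looking at images shows $\Hom(\TT,\FF)=0$. The subobjects of any $h\in\HH$
have only finitely many classes, by the Jordan--H\"older theorem. Among
those on which $v$ is largest, choose $t$ of least length. Then
$v(t/p)>0$ for $p\subsetneq t$, and $v(p/t)\leq0$ for
$t\subseteq p\subseteq h$. That is, $t\in\TT$ and $h/t\in\FF$. So
$(\TT,\FF)$ is a torsion pair, and $v\in C(\KK)$ by \eqref{eq:cone}.
\end{proof}

\section{Finite heart fans}
\label{sec:finite}

\noindent
Throughout this section $\HH$ is length, $\Lambda=K_0(\HH)$ has finite rank
and $\lambda=\mathrm{id}$. We first record what it means for a tilt to be
length, in terms of its cone and in terms of its simple objects.

\begin{lemma}
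\label{lem:full}
Let $\KK$ be an intermediate heart.
\begin{enumerate}
\item If $\KK$ is length, then it has finitely many simple objects, and
      $C(\KK)$ is the orthant dual to the basis of $\Lambda$ which they
      form.
\item If $C(\KK)$ is full, then $\KK$ is length and no other intermediate
      heart has the same cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Jordan--H\"older theorem for $\KK$, since
$K_0(\KK)=\Lambda$.

For (2), choose a rational point in the interior of $C(\KK)$ and rescale it
to get an interior point $v\in\Hom(\Lambda,\Z)$. Let $h$ be a non-zero
object of $\TT$ or of $\FF$. The linear form $w\mapsto w(h)$ is non-zero
because $\HH$ is length, and it does not change sign on $C(\KK)$. Hence
$v(h)\neq0$. It follows that $v$ takes positive integer values on the
non-zero objects of $\KK$. So a strict chain of subobjects of $k\in\KK$ has
at most $v(k)$ steps, and $\KK$ is length. If also $v\in C(\KK')$, then
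Lemma~\ref{lem:two pairs} gives $\TT'\cap\FF=0=\TT\cap\FF'$, and so
$\TT=\TT'$.
\end{proof}

As $(\FF[1],\TT)$ is a torsion pair in $\KK$, each simple object of $\KK$
lies in $\TT$ or in $\FF[1]$.

\begin{lemma}
\label{lem:simples}
Let $\KK=\FF[1]*\TT$ be length, and let $\TT'$ be a torsion class in $\HH$
containing those simple objects of $\KK$ which lie in $\TT$. Then
$\TT\subseteq\TT'$. If $\TT\neq\TT'$, then there is $s\in\TT'\cap\FF$ with
$s[1]$ simple in $\KK$.
\end{lemma}

\begin{proof}
Every simple object of $\KK$ lies in $\TT'$ or in $\HH[1]$, so has no
non-zero map to $\FF'$. Induction on length gives $\Hom(\KK,\FF')=0$. In
particular $\TT\subseteq\TT'$.

If $\TT\neq\TT'$, Lemma~\ref{lem:two pairs}(1) provides
$0\neq f\in\TT'\cap\FF$. Choose a simple quotient of $f[1]$ in $\KK$, with
kernel $k$. This quotient is $s[1]$ for some $s\in\FF$, because $\FF[1]$ is
a torsion class in $\KK$. Rotation gives an exact triangle
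$f\to s\to k\to f[1]$. Neither $f$ nor $k$ has a non-zero map to $\FF'$.
Hence neither does $s$, that is, $s\in\TT'$.
\end{proof}

The next two propositions are the two arguments described in the
introduction.

\begin{proposition}
\label{prop:compact}
If all intermediate hearts are length, then there are finitely many of them.
\end{proposition}

\begin{proof}
Let $S$ be the set of isomorphism classes of objects of $\HH$, and regard
subcategories as points of the compact space $\{0,1\}^S$. By
\ref{app:torsion}, the torsion classes are the points $\TT$ which contain
$0$ and satisfy
\[
h\in\TT\implies h''\in\TT\qquad\text{and}\qquad h',h''\in\TT\implies h\in\TT
\]
for every short exact sequence $0\to h'\to h\to h''\to0$. Each of these
conditions involves at most three coordinates, so is closed. Thus the
torsion classes form a compact space.

Let $\TT$ be one of them. Write the simple objects of its tilt as
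$t_1,\dots,t_a\in\TT$ and $s_1[1],\dots,s_b[1]\in\FF[1]$. Containing every
$t_i$ and no $s_j$ is an open condition. It holds for $\TT$ and, by
Lemma~\ref{lem:simples}, for no other torsion class. So the space is also
discrete, and therefore finite.
\end{proof}

\begin{proposition}
\label{prop:wall}
If there are finitely many heart cones, then all intermediate hearts are
length.
\end{proposition}

\begin{proof}
Fix a torsion class $\TT'$. By Lemma~\ref{lem:full} only finitely many
torsion classes have a length tilt. One of them is $0$, with tilt $\HH[1]$.
So among those contained in $\TT'$ there is a maximal one, $\TT$. We
suppose that $\TT\neq\TT'$ and derive a contradiction.

\proofstep{The wall}
Lemma~\ref{lem:simples} gives $s\in\TT'\cap\FF$ with $s[1]$ simple in
$\KK$. Let $u\in V$ take the value $0$ on $s[1]$ and the value $1$ on the
other simple objects of $\KK$. Then $u$ is a boundary point of the orthant
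$C(\KK)$. An object of $\KK$ on which $u$ vanishes has no composition
factor other than $s[1]$. Since $\TT'\cap\FF$ is closed under extensions,
\begin{equation}
\label{eq:kernel}
k\in\KK\ \text{ and }\ u(k)=0\quad\implies\quad k\in(\TT'\cap\FF)[1].
\end{equation}

\proofstep{The other side}
The finitely many heart cones are closed and cover $V$, and those which are
not full are nowhere dense. So the union of the full heart cones other than
$C(\KK)$ contains a dense subset of the open set $V\setminus C(\KK)$. This
union is closed, so it contains $u$. By Lemma~\ref{lem:full}(2), we get
$u\in C(\KK'')$ for a length intermediate heart $\KK''\neq\KK$.

By Lemma~\ref{lem:two pairs}(2), $u$ vanishes on the subcategories
$\TT\cap\FF''$ and $(\TT''\cap\FF)[1]$ of $\KK$. Now \eqref{eq:kernel}
shows that $\TT\cap\FF''\subseteq\HH\cap\HH[1]=0$ and that
$\TT''\cap\FF\subseteq\TT'$. Applying Lemma~\ref{lem:two pairs}(1) twice,
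\[
\TT\subseteq\TT''\subseteq\TT*(\TT''\cap\FF)\subseteq\TT'.
\]
As $\TT''\neq\TT$, this contradicts the maximality of $\TT$. Hence
$\TT'=\TT$, and its tilt is length.
\end{proof}

\begin{theorem}
\label{thm:finite}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of
Theorem~\ref{thm:main} are equivalent.
\end{theorem}

\begin{proof}
Each of (i) and (iii) allows only finitely many heart cones, so implies
(ii) by Proposition~\ref{prop:wall}. Conversely, assume (ii). Then (iii)
holds by Proposition~\ref{prop:compact}. By Lemma~\ref{lem:full}(1), the
fan $\fan(\HH)$ consists of the faces of finitely many orthants, which
gives (i).
\end{proof}

\appendix

\section{Homological algebra}
\label{app:homological}

\noindent
We list the standard facts used above. For subcategories $\mathsf{A}$ and
$\mathsf{B}$ of an abelian or triangulated category,
$\mathsf{A}*\mathsf{B}$ consists of the objects $x$ that fit into a short
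exact sequence, or exact triangle, $a\to x\to b$ with $a\in\mathsf{A}$ and
$b\in\mathsf{B}$.

\subsection{Length categories}
An abelian category is \defn{length} if each object has a finite
composition series. By the Jordan--H\"older theorem its Grothendieck group
is then free on the isomorphism classes of simple objects, and non-zero
objects have non-zero classes.

\subsection{Hearts}
The heart $\KK$ of a bounded t-structure on $\DD$ is abelian and closed
under extensions in $\DD$. Its short exact sequences are the exact
triangles with all three terms in $\KK$, and $\Hom(\KK[m],\KK)=0$ for
$m>0$; see \cite[\S1.3]{BBD}. The inclusion induces an isomorphism
$K_0(\KK)\cong K_0(\DD)$, whose inverse is the alternating sum of the
cohomology objects. One writes $\KK\geq\HH$ when the co-aisle of $\KK$
contains that of $\HH$.

\subsection{Torsion pairs}
\label{app:torsion}
A \defn{torsion pair} in an abelian category $\HH$ is a pair of
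subcategories with $\Hom(\TT,\FF)=0$ and $\HH=\TT*\FF$. Then
$\TT=\{h\mid\Hom(h,\FF)=0\}$ and $\FF=\{h\mid\Hom(\TT,h)=0\}$. So the
\defn{torsion class} $\TT$ determines the pair, and is closed under
quotients and extensions, while $\FF$ is closed under subobjects and
extensions.

If $\HH$ is length, then conversely any subcategory $\TT$ which contains
$0$ and is closed under quotients and extensions is a torsion class. For if
$t\subseteq h$ is maximal among the subobjects lying in $\TT$, then $h/t$
has no non-zero subobject in $\TT$, and so $\Hom(\TT,h/t)=0$.

\subsection{Tilting}
\label{app:tilting}
Let $(\TT,\FF)$ be a torsion pair in a heart $\HH$. Then $\FF[1]*\TT$ is
again a heart in $\DD$, and $(\FF[1],\TT)$ is a torsion pair in it
\cite[\S I.2]{HRS}. The map $(\TT,\FF)\mapsto\FF[1]*\TT$ is a bijection from
the torsion pairs in $\HH$ to the hearts $\KK$ with
$\HH[1]\geq\KK\geq\HH$ \cite[Lemma~1.1.2]{Polishchuk}.

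\end{document}
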